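# Mazur's principle at a pair of simple Frobenius eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer has stated a level lowering theorem for the unitary groups of Kottwitz, Harris and Taylor. We give a short proof under two local conditions: the monodromy degenerates between two simple eigenvalues of the residual Frobenius, and the set of eigenvalues contains no full orbit under multiplication by $q$. This is a partial result, not the theorem at full strength. We also point out a step of the original proof that we could not justify.

## Introduction

A modular Galois representation may become less ramified after reduction modulo $l$. One then expects its reduction to come from a form of smaller level. The first general result of this kind is due to Mazur.

**Theorem** ([Ri, Theorem 6.1]). *Let $\bar\rho$ be an irreducible mod $l$ representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, modular of level $\Gamma_0(Np)$ with $p\nmid Nl$. If $\bar\rho$ is unramified at $p$ and $p\not\equiv1 \bmod l$, then it is modular of level $\Gamma_0(N)$.*

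Boyer [B1] gives an analogue in dimension $d$, recalled in §1.3. The level at a place $v$ is parahoric, and the main hypothesis is that the Jordan type of the monodromy at $v$ drops modulo $l$.

**We do not prove his theorem in full.** Theorem 1.3.1 reaches his conclusion without his hypothesis 4), but under two conditions A) and B) on the Frobenius eigenvalues. For $d=2$ these require $q\not\equiv\pm1\bmod l$, where $q$ is the residue cardinality at $v$. We also exclude finitely many choices of the auxiliary place. The remaining cases are discussed in §3.3.

The proof takes place at Iwahori level, where the cohomology splits according to the orderings of the Frobenius eigenvalues. It has three steps.

- The cohomology of the strata of the special fibre is an induced module over the Iwahori–Hecke algebra.
- Hence, if the monodromy between two simple eigenvalues vanishes modulo $l$, they can be exchanged in the ordering.
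- The new ordering lifts to characteristic zero at the cost of an auxiliary place, and it forces a smaller Jordan type.

We need neither Harris–Taylor perverse sheaves nor the cohomology of Lubin–Tate spaces, and we never have to locate torsion classes.

The closest earlier result is in Boyer's preprint [B3]. It obtains the optimal level, with no auxiliary place, when all the eigenvalues are distinct, $[F(\zeta_l):F]>d$, and the cohomology satisfies further hypotheses. Here the other $d-2$ eigenvalues may have multiplicities, and nothing is assumed about the cohomology.

The description of the strata in §2.2 goes back, as far as we recall, to Yoshida's thesis [Yo]; we include a proof. The lifting argument of §2.3 adapts that of [B2]. Yang [Ya] also compares weight spaces, by categorical methods, in his work on Ihara's lemma. Under hypotheses on the image of $\bar\rho$ and at $l$, level lowering follows instead from automorphy lifting [BLGGT, Theorem 4.4.1].

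## 1. Degeneration of the monodromy and the level

### 1.1. Reminders on the Iwahori–Hecke algebra

Let $q$ be a power of a prime $p\ne l$. Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_l$, with uniformizer $\lambda$ and residue field $k$. Partitions are ordered by dominance, and $\underline m^*$ is the conjugate of $\underline m$.

**1.1.1. Definitions.** A *string* is a sequence $(b,qb,\dots,q^{t-1}b)$. For a family $\mathfrak a$ of strings, $\underline d(\mathfrak a)$ is the partition formed by their lengths. A word is a *shuffle* of $\mathfrak a$ if it can be partitioned into subsequences equal to the strings of $\mathfrak a$. A subset of $k^\times$ is *acyclic* if it contains no coset $bq^{\mathbb Z}$.

The Iwahori–Hecke algebra $\mathcal H$ of $GL_d$ over $\mathcal O$ has generators $T_1,\dots,T_{d-1},R^{\pm1}$. The relations are the braid relations, $(T_i-q)(T_i+1)=0$, $RT_i=T_{i+1}R$, and the centrality of $R^d$. Put
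$$U_1=RT_{d-1}\cdots T_1,\qquad U_{i+1}=qT_i^{-1}U_iT_i^{-1}.$$
By Bernstein's presentation [Lu], the $U_i$ commute, and the $T_\sigma$, for $\sigma\in\mathfrak S_d$, form a basis of $\mathcal H$ over $\mathcal O[U^{\pm1}]$. Moreover $gT_i-T_is_i(g)\in\mathcal O[U^{\pm1}]$ for $g\in\mathcal O[U^{\pm1}]$, where $s_i=(i,i+1)$.

An $\mathcal H$-module $M$, finite over $\mathcal O$, is the sum of its *weight spaces* $M_\theta$, for $\theta\in(k^\times)^d$. Here $M_\theta$ is the localization at $(\lambda,U_1-\theta_1,\dots,U_d-\theta_d)$. Let
$$c_i:M_\theta\longrightarrow M_{s_i\theta}$$
be $T_i$ followed by projection. This is a natural transformation between exact functors. The modules on which it is bijective are therefore stable under kernels, cokernels and extensions.

For $1\le t\le d$, let $\mathcal H_t$ be the subalgebra generated by the $U_j^{\pm1}$ and the $T_i$ with $i\neq t$. For $S\subset[1,d]$ of cardinality $t$, let $\sigma_S$ be the permutation that maps $[1,t]$ onto $S$ and is increasing on $[1,t]$ and on $[t+1,d]$. Write $T_S=T_{\sigma_S}$. If $i\in S$ and $i+1\notin S$, then $\ell(\sigma_{s_iS})=\ell(\sigma_S)+1$ and $T_iT_S=T_{s_iS}$.

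**1.1.2. Lemma.** *Let $A$ be an $\mathcal H_t$-module, finite over $\mathcal O$, on which $U_j$ has the single residual eigenvalue $q^{j-1}\beta$ for $1\le j\le t$. Put $\Delta=(\beta,\dots,q^{t-1}\beta)$ and $M=\mathcal H\otimes_{\mathcal H_t}A$.*

(i) *If $M_\theta\ne0$, then $\Delta$ is a subsequence of $\theta$.*

(ii) *If $\theta_i$ occurs only once in $\theta$, $\theta_i\in\Delta$ and $\theta_{i+1}\notin\Delta$, then $c_i:M_\theta\to M_{s_i\theta}$ is bijective.*

*Proof.* Filter $M=\bigoplus_ST_SA$ by the length of $\sigma_S$. By Bernstein's relation the $U_j$ preserve this filtration, and $U_{\sigma_S(j)}T_Sa=T_SU_ja$ in the graded module. Thus
$$\mathrm{gr}_nM_\theta=\bigoplus_{\ell(\sigma_S)=n}T_S\,A_{\theta\circ\sigma_S},$$
which gives (i).

In case (ii), a set contributing to $\theta$ contains $i$ but not $i+1$, and a set contributing to $s_i\theta$ contains $i+1$ but not $i$. So $c_i$ raises the filtration by one and induces the bijections $\mathrm{gr}_nM_\theta\to\mathrm{gr}_{n+1}M_{s_i\theta}$ given by $T_Sa\mapsto T_{s_iS}a$. ∎

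**1.1.3. Lemma.** *Let $\mathfrak a$ be a family of strings in an acyclic subset of $k^\times$. Suppose that $\alpha$ and $q\alpha$ each occur once in $\mathfrak a$, as consecutive terms of one string. Then there is a shuffle $\theta$ of $\mathfrak a$, with $(\theta_i,\theta_{i+1})=(\alpha,q\alpha)$ for some $i$, such that $\underline d(\mathfrak b)<\underline d(\mathfrak a)$ whenever $s_i\theta$ is a shuffle of $\mathfrak b$.*

*Proof.* For any family $\mathfrak c$ of strings in the acyclic set, define a shuffle $W(\mathfrak c)=C_1C_2\cdots$ as follows. The block $C_j$ lists the $j$-th terms of the strings, in an order in which no letter $b$ precedes a letter $qb$. Such an order exists by acyclicity.

If $W(\mathfrak c)$ is a shuffle of $\mathfrak b$, each string of $\mathfrak b$ meets each block at most once. Any $n$ strings of $\mathfrak b$ therefore have total length at most $\sum_j\min(n,|C_j|)$. This number is the sum of the $n$ largest parts of $\underline d(\mathfrak c)$, so $\underline d(\mathfrak b)\le\underline d(\mathfrak c)$.

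Now cut $\mathfrak a$ between $\alpha$ and $\gamma=q\alpha$. This gives a family $\mathfrak a'$ with $\underline d(\mathfrak a')<\underline d(\mathfrak a)$. Let $a\geq 1$ be minimal such that $q^a\gamma$ does not occur in $\mathfrak a$, and put $\Sigma^+=\{\gamma,\dots,q^{a-1}\gamma\}$. By acyclicity $\alpha\notin\Sigma^+$. So $(\alpha,\gamma)$ is the only pair of letters $(b,qb)$ with exactly one term in $\Sigma^+$.

Thus $\mathfrak a'=\mathfrak a^+\sqcup\mathfrak a^-$, with strings respectively inside and outside $\Sigma^+$. Write
$$W(\mathfrak a^-)=x\,\alpha\, y,\qquad W(\mathfrak a^+)=x'\gamma\, y',\qquad \theta=x\,x'\alpha\,\gamma\, y\,y'.$$
Then $\theta$ is a shuffle of $\mathfrak a$.

If $s_i\theta$ is a shuffle of $\mathfrak b$, no string of $\mathfrak b$ passes from $\alpha$ to $\gamma$. Hence $\mathfrak b=\mathfrak b^+\sqcup\mathfrak b^-$, where $W(\mathfrak a^\pm)$ is a shuffle of $\mathfrak b^\pm$. Therefore $\underline d(\mathfrak b^\pm)\le\underline d(\mathfrak a^\pm)$, and so $\underline d(\mathfrak b)\le\underline d(\mathfrak a')$. ∎

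### 1.2. The Galois representations

Let $F=EF^+$ be a CM field, with $E$ imaginary quadratic. Let $G/\mathbb Q$ be a unitary similitude group as in [HT, I.7], attached to a division algebra of dimension $d^2$ over $F$, with signatures $(1,d-1),(0,d),\dots,(0,d)$. Fix $p=uu^c$ split in $E$ and a place $v\mid u$ with
$$G(\mathbb Q_p)=\mathbb Q_p^\times\times GL_d(F_v)\times\cdots.$$
Let $\varpi$ be a uniformizer of $F_v$ and $q=p^f$ its residue cardinality. Let $\Phi$ be a lift of geometric Frobenius at $v$.

As in [B1], $I=I^vI_v$ is a level which is sufficiently small away from $p$. At $p$ it is the product of $\mathbb Z_p^\times$, of the parahoric subgroup $I_v=\mathrm{Iw}_v(\underline m)$, and of principal congruence subgroups in the other factors.

We write $\mathrm{Spl}(I)$ for the set of places of $F$ above the primes other than $p$ and $l$ which split in $E$ and at which $I$ is hyperspecial. This omits finitely many places allowed in [B1]. Fix $w\in\mathrm{Spl}(I)$, of residue characteristic $p_w$, and put
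$$J=I^{v,w}\,\mathrm{Iw}_v\,\mathrm{Iw}_w,$$
with Iwahori level at $v$ and $w$.

Fix an irreducible algebraic representation $\xi$ of $G$. Let $X_J$ be the Shimura variety, $V$ the $\mathcal O$-local system given by a stable lattice in $\xi$, and $H^n=H^n(X_{J,\bar F},V)$. Let $\mathbb T$ be generated over $\mathcal O$ by the spherical Hecke operators at the places of $\mathrm{Spl}(I)$ prime to $p_w$.

A $\xi$-cohomological automorphic representation $\Pi$ with $\Pi^J\neq0$ has a Galois representation $\rho_\Pi$. It defines a maximal ideal $\mathfrak m$ of $\mathbb T$, which determines the residual representation $\bar\rho_{\mathfrak m}$. Suppose that $\bar\rho_{\mathfrak m}$ is irreducible. Then the base change of $\Pi$ is cuspidal, and we have the following facts ([HT]; [TY, Theorem 1.2 and §2]).

**(F1)** $\Pi_v\simeq\mathrm{St}_{t_1}(\chi_1)\times\dots\times\mathrm{St}_{t_s}(\chi_s)$, with the $\chi_j$ unramified. We put $\underline d(\Pi)=(t_1\ge\dots\ge t_s)$.

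**(F2)** $H^{d-1}\otimes\overline{\mathbb Q}_l$ has $(\Pi^\infty)^J\otimes r$ as a quotient. Here $r$ is a twist of $\rho_\Pi$, or of its dual according to normalization, by a character unramified at $v$.

**(F3)** Inertia at $v$ acts unipotently on $r$, and its logarithm $N$ has Jordan type $\underline d(\Pi)$. After Frobenius semisimplification, the eigenvalues of $\Phi$ on the $j$-th block are the numbers $z\,q^{(d-1)/2}\chi(\varpi)^{-1}$. Here $\chi$ runs through the cuspidal support of $\mathrm{St}_{t_j}(\chi_j)$, and $z$ is the scalar by which $p^{-f}\in\mathbb Q_p^\times$ acts on $\Pi$. These numbers form a string, and $N$ lowers $qb$ to $b$.

Let $\mathfrak a(\Pi)$ be the family of these strings modulo $\lambda$.

We let $R\in\mathcal H$ act through $(p^{-f},g,1)\in G(\mathbb Q_p)$, where $g$ normalizes $\mathrm{Iw}_v$ and $\det g$ has valuation $-1$. On spherical vectors, $\sum U_j$ is then $z$ times the double coset of $\mathrm{diag}(\varpi^{-1},1,\dots,1)$. So the $U_j$ have the normalization of (F3).

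The module $\Pi_v^{\mathrm{Iw}_v}$ is induced from a product of Steinberg characters, on which $T_i=-1$ and $U_{i+1}=qU_i$. The filtration used in Lemma 1.1.2 then gives:

**(F4)** The reductions of the weights of $\Pi_v^{\mathrm{Iw}_v}$ are exactly the shuffles of $\mathfrak a(\Pi)$.

Finally, a Steinberg representation has a line of Iwahori invariants and no invariants under a larger parahoric subgroup. By Mackey's formula, $\dim\Pi_v^{\mathrm{Iw}_v(\underline n)}$ is the number of $0$–$1$ matrices with row sums $t_j$ and column sums $n_i$. The Gale–Ryser theorem gives:

**(F5)** $\Pi_v^{\mathrm{Iw}_v(\underline n)}\ne0$ if and only if $\underline n\le\underline d(\Pi)^*$.

### 1.3. Statement of the main theorem

Let $\underline d_{\mathfrak m,v}$ be the Jordan type of a generator of tame inertia at $v$ on $\bar\rho_{\mathfrak m}$. The theorem of [B1, §1.3] starts from $\Pi$ with $\Pi^I\neq0$ and $\underline m$ maximal. It assumes:

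1) $\bar\rho_{\mathfrak m}$ is irreducible;
2) $l\ge t_1-1$;
3) $\underline d_{\mathfrak m,v}<\underline m^*$;
4) either the diagram of $\underline d_{\mathfrak m,v}$ does not contain that of $(t_1-1,\dots,t_s-1)$, or $\Pi_v$ has no two factors of size one whose ratio is $|\cdot|$ modulo $l$.

It concludes that $\bar\rho_{\mathfrak m}$ arises at a level $I^{v,w}\mathrm{Iw}_v(\underline m')I'_w$, with $\underline m'>\underline m$ and $I'_w$ parahoric. We prove the following.

**1.3.1. Theorem.** *Let $\Pi$ be $\xi$-cohomological, with $\Pi^J\ne0$ and $\bar\rho_{\mathfrak m}$ irreducible. Suppose that:*

A) *the set of eigenvalues of $\bar\rho_{\mathfrak m}(\Phi)$ is acyclic;*

B) *there are eigenvalues $\alpha$ and $q\alpha$ of $\bar\rho_{\mathfrak m}(\Phi)$, each of algebraic multiplicity one, such that the map induced by $N$ between the corresponding eigenlines of a stable lattice of $\rho_\Pi$ is nonzero but vanishes modulo $\lambda$.*

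*Then there is a $\xi$-cohomological $\Pi'$ with residual representation $\bar\rho_{\mathfrak m}$, such that $(\Pi')^J\neq0$ and $\underline d(\Pi')<\underline d(\Pi)$.*

*In particular, if $\Pi^I\ne0$, then $\bar\rho_{\mathfrak m}$ arises at level $I^{v,w}\mathrm{Iw}_v(\underline m')\mathrm{Iw}_w$, where $\underline m'=\underline d(\Pi')^*>\underline m$.*

*Remark.* Condition A) holds as soon as $q$ has order greater than $d$ modulo $l$. It forces $t_1<l-1$, so $N$ preserves the lattice, and the inertia coinvariants of $\bar\rho_{\mathfrak m}$ are the cokernel of $N$ modulo $\lambda$. Both A) and B) are unchanged by duality and by twists unramified at $v$, so they can be read on $r$.

**1.3.2. Corollary.** *Keep the hypotheses other than* B), *and suppose that the eigenvalues of $\bar\rho_{\mathfrak m}(\Phi)$ are distinct. Then $\bar\rho_{\mathfrak m}$ arises at level $I^{v,w}\mathrm{Iw}_v(\underline d_{\mathfrak m,v}^{\,*})\mathrm{Iw}_w$.*

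*Proof.* Choose $\Pi$ of level $J$, belonging to $\mathfrak m$, with $\underline d(\Pi)$ minimal. A stable lattice has a basis of eigenvectors of $\Phi$. In this basis $N$ has at most one nonzero entry in each row and column. By the theorem these entries are all units, so $\underline d(\Pi)=\underline d_{\mathfrak m,v}$. Now apply (F5). ∎

## 2. Cohomology of the varieties of Iwahori level

### 2.1. Reminders on the geometry

We use the model of [TY, §3]. The variety $X_J$ extends to a projective, strictly semistable scheme over $\mathcal O_v$. It carries an abelian scheme $\mathcal A$ and a chain
$$\mathcal G_0\xrightarrow{h_1}\mathcal G_1\to\cdots\xrightarrow{h_d}\mathcal G_d=\mathcal G_0/\mathcal G_0[\varpi]\simeq\mathcal G_0$$
of isogenies of degree $q$ between one-dimensional Barsotti–Tate $\mathcal O_v$-modules of height $d$.

The special fibre is $Y=Y_1\cup\dots\cup Y_d$. The divisor $Y_i$ has equation $\mathrm{Lie}\,h_i=0$. On it, $h_i$ is the relative $q$-Frobenius $\mathrm{Fr}$, up to an isomorphism of the target.

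For $S\neq\emptyset$, the intersection $Y_S=\bigcap_{i\in S}Y_i$ is smooth of dimension $d-|S|$. It has a dense open subset $Y_S^0=Y_S\setminus\bigcup_{i\notin S}Y_i$, where the connected part of $\mathcal G_0$ has height exactly $|S|$. The cohomology of these schemes is always taken over $\overline{\mathbb F}_p$.

Let $j$ be the inclusion of the generic fibre over $\mathcal O_v^{nr}$, and put $\mathcal R_t=(R^tj_*V)(t)|_Y$. Let $e_i$ be the Kummer class of a local equation of $Y_i$. Let $e_S$ be the cup product of the $e_i$, for $i\in S$, in increasing order. The standard computation for semistable schemes ([Il, §3], [Sa, §1]) gives:

- $\mathcal R_0=V|_Y$, and $\mathcal R_t=\bigoplus_{|S|=t}V|_{Y_S}\,e_S$ for $t\ge1$;
- cup product with the class $\sum e_i$ of $\varpi$ makes $0\to\mathcal R_0\to\cdots\to\mathcal R_d\to0$ exact;
- the natural map to nearby cycles identifies $R^a\Psi V(a)$ with the cokernel of $\mathcal R_{a-1}\to\mathcal R_a$.

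For $a\ge0$ we therefore have a resolution
$$0\to R^a\Psi V\to\mathcal R_{a+1}(-a)\to\cdots\to\mathcal R_d(-a)\to0.\tag{2.1.1}$$

### 2.2. The strata as induced modules

Let $\pi_i$ be the finite morphism that forgets $\mathcal G_i$. It is étale on generic fibres, where $T_i=\pi_i^*\pi_{i*}-1$ is an endomorphism of the sheaf $\pi_{i*}V$.

The operator $R$ is pull-back by the automorphism $\omega$ that rotates the chain to $(h_2,\dots,h_d,h_1)$. By [HT, III.4], $\omega$ replaces $\mathcal A$ by $\mathcal A/(C\oplus C^\perp)$, with the induced polarization and level structure. Here $C\subset\mathcal A[v]$ corresponds to $\ker h_1$, and $C^\perp$ is its annihilator in $\mathcal A[(u^c)^f]$. On $Y_1$ the subgroup $C\oplus C^\perp$ is the kernel of $\mathrm{Fr}$, so the quotient is $\mathcal A^{(q)}$ with its natural structures.

Finite direct images commute with $Rj_*$ and $R\Psi$. So $\mathcal H$ acts on the cohomology of $Y$ with coefficients in these complexes, in their truncations and in their cohomology sheaves. The action commutes with $\mathbb T$, with $\Phi$ and with the maps of (2.1.1). Put
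$$A_S=H^*(Y_S,V)\,e_S,\qquad M_t=H^*(Y,\mathcal R_t)=\bigoplus_{|S|=t}A_S .$$

**2.2.1. Proposition.** *For $1\le t\le d$, the subspace $A_{[1,t]}$ is stable under $\mathcal H_t$, and $M_t\simeq\mathcal H\otimes_{\mathcal H_t}A_{[1,t]}$. On $A_{[1,t]}$ we have $U_j=q^{j-1}\Phi$ for $j\le t$.*

*Proof.* We first compute $T_i$ on the sheaf $\pi_{i*}\mathcal R_t$. A section of this sheaf is determined by its stalks at the points of height exactly $t$. So it suffices to work at $y=\pi_i(x)$ with $x\in Y_S^0$. The classes $e_i+e_{i+1}$ and $e_b$, for $b\ne i,i+1$, are pull-backs under $\pi_i$.

*(a) Suppose that $i\in S$ and $i+1\notin S$.* Put $S'=s_iS$, and define $\phi_i:Y_{S'}\to Y_S$ by replacing $(h_i,\mathrm{Fr})$ with $(\mathrm{Fr},h_i^{(q)})$. This morphism satisfies $\pi_i\phi_i=\pi_i$. It is finite and bijective on geometric points, so it induces an isomorphism on cohomology.

At $y$, the kernel of $h_{i+1}h_i$ is the product of a connected group and an étale group, each of order $q$. The fibre of $\pi_i$ thus consists of $x$ and one point $x'\in Y_{S'}^0$. The connected subgroup lifts uniquely to the strict henselization at $y$, so $\pi_i$ is étale at $x$. Hence $\pi_i^*\pi_{i*}$ sends $a\,e_S$ to $a\,e_S+a\,e_{S'}$ for $a\in V_y$. In other words,
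$$T_i=\phi_i^*:A_S\xrightarrow{\ \sim\ }A_{S'}.$$
With constant coefficients and $S=\{i\}$, this gives the global identity $(T_i+1)e_i=e_i+e_{i+1}$.

*(b) Suppose that $i,i+1\in S$.* The fibre is $\{x\}$, and $e_S=\pm e_{S\setminus\{i,i+1\}}(e_i+e_{i+1})\,e_i$. The projection formula and (a) give
$$(T_i+1)(a\,e_S)=\pm a\,e_{S\setminus\{i,i+1\}}(e_i+e_{i+1})^2=0.$$
So $T_i=-1$ on $A_S$.

*(c) Suppose that $i,i+1\notin S$.* The whole fibre lies in $Y_S^0$, so $T_i$ preserves $A_S$.

Finally, $\omega^*e_b=e_{b+1}$, with indices modulo $d$. So $R$ maps $A_S$ isomorphically onto $A_{S+1}$.

Now apply $U_1=RT_{d-1}\cdots T_1$ to $A_{[1,t]}$. The factors $T_1,\dots,T_{t-1}$ contribute the sign $(-1)^{t-1}$. The factors $T_t,\dots,T_{d-1}$ lead to $A_{[1,t-1]\cup\{d\}}$. Then $R$ leads back to $A_{[1,t]}$, and reordering the $e_b$ gives a second sign $(-1)^{t-1}$. So $U_1$ is pull-back by $\phi_t\circ\cdots\circ\phi_{d-1}\circ\omega$, which is the morphism
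$$(\mathcal A;\mathrm{Fr},\dots,\mathrm{Fr},h_{t+1},\dots,h_d)\longmapsto(\mathcal A^{(q)};\mathrm{Fr},\dots,\mathrm{Fr},h^{(q)}_{t+1},\dots,h^{(q)}_d).$$
This is the Frobenius endomorphism of $Y_{[1,t]}$, and also of the covers defining $V$. Hence $U_1=\Phi$, and (b) gives $U_j=q^{j-1}\Phi$ for $j\le t$.

If $t<d$, then $T_1\cdots T_{d-1}$ maps $A_{[1,t]}$ bijectively onto $A_{[2,t+1]}$, by (c) and (a). So $U_d^{-1}=q^{1-d}R^{-1}T_1\cdots T_{d-1}$ is an automorphism of $A_{[1,t]}$. The algebra $\mathcal H_t$ is generated by $U_1^{\pm1}$, $U_d^{\pm1}$ and the $T_i$ with $i\neq t$, so it preserves $A_{[1,t]}$.

By (a) and induction on length, $T_S$ maps $A_{[1,t]}$ isomorphically onto $A_S$. Hence $M_t$ is the induced module. ∎

### 2.3. Lifting torsion classes

**2.3.1. Proposition.** *Let $\mathfrak n$ be a maximal ideal of $\mathbb T[U_1^{\pm1},\dots,U_d^{\pm1}]$ with $H^*_{\mathfrak n}\ne0$. Then there is a $\xi$-cohomological $\Pi'$ and a system of eigenvalues on $(\Pi'^\infty)^J$ that reduces to $\mathfrak n$.*

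*Proof.* We use the model of §2.1 at $w$ instead of $v$, and write $Z_S$ and $Z_S^0$ for its strata. Our Hecke operators are prime to $p_w$, so they act on each stratum by finite étale correspondences. We need two known results.

- The scheme $Z_S^0$ is affine, because it is finite over an open Newton stratum of maximal level, and these strata are affine [It].
- Consider $\sum_n(-1)^nH^n_c(Z_S^0,V)\otimes\overline{\mathbb Q}_l$ as a virtual module over the Hecke algebra away from $p_w$. It is a linear combination of the $(\Pi'^{\infty,p_w})^{J^{p_w}}$, where $\Pi'$ is $\xi$-cohomological and $(\Pi')^J\neq0$. This is [HT, Theorem V.5.4], in the form given in [TY, §4].

By (2.1.1), $H^*(Z_S,V)_{\mathfrak n}\ne0$ for some $S$. Choose $S$ maximal with this property. The boundary $Z_S\setminus Z_S^0$ is a strict normal crossings divisor whose closed strata have no cohomology at $\mathfrak n$. The Mayer–Vietoris and Gysin spectral sequences give
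$$H^*_c(Z_S^0)_{\mathfrak n}\simeq H^*(Z_S)_{\mathfrak n}\simeq H^*(Z_S^0)_{\mathfrak n},$$
with coefficients in $V$ or in $V/\lambda$.

By Artin vanishing, the groups with coefficients in $V/\lambda$ are concentrated in degree $d-|S|$. So $H_c^*(Z_S^0,V)_{\mathfrak n}$ is free, nonzero and concentrated in that degree. Any system of eigenvalues occurring in it survives in the alternating sum, and the second result applies. ∎

## 3. Proof of the main theorem

### 3.1. Exchanging two eigenvalues

All modules in this subsection are localized at $\mathfrak m$. We write $M[\beta]$ for the summand of $M$ on which $\Phi$ has residual eigenvalue $\beta$. Thus $M(-a)[\beta]=M[q^{-a}\beta]$ as Hecke modules. By Proposition 2.2.1, Lemma 1.1.2 applies to $M_t[\beta]$ with the string $(\beta,\dots,q^{t-1}\beta)$.

**3.1.1. Proposition.** *Let $\theta$ be a word whose letters form an acyclic set. Suppose that $(\theta_i,\theta_{i+1})=(\alpha,q\alpha)$ and that each of these two letters occurs only once. If $H^*_{s_i\theta}=0$, then $\alpha$ is not a residual eigenvalue of $\Phi$ on the inertia coinvariants of $H^*_\theta$.*

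*Proof.* Put $\gamma=q\alpha$ and $\theta'=s_i\theta$. There is a long exact sequence relating
$$P=H^*(Y,V),\qquad D=H^*(X_{J,F_v^{nr}},V),\qquad Q=H^*\bigl(Y,(\tau_{\ge1}Rj_*V)|_Y\bigr).$$
The Hochschild–Serre sequence for the inertia group $\Gamma$ at $v$ reads
$$0\to (H^n)_\Gamma(-1)\to D^{n+1}\to(H^{n+1})^\Gamma\to0 .$$
It is therefore enough to prove that $P[\gamma]_\theta=Q[\gamma]_\theta=0$.

*Vanishing at $\theta'$.* For $1\le a<t$, the string attached to $M_t(-a)[\gamma]$ contains $\alpha$ followed by $\gamma$. It is not a subsequence of $\theta'$, so $M_t(-a)[\gamma]_{\theta'}=0$ by Lemma 1.1.2(i). By (2.1.1), $H^*(Y,R^a\Psi V)[\gamma]_{\theta'}=0$ for all $a\ge1$. The nearby cycles spectral sequence then gives
$$P[\gamma]_{\theta'}=H^*[\gamma]_{\theta'}=0.$$
Also $D_{\theta'}=0$ by Hochschild–Serre, and hence $Q[\gamma]_{\theta'}=0$.

*Passage to $\theta$.* By (2.1.1) with $a=0$, the module $P[\gamma]$ is the abutment of a spectral sequence with terms $M_t[\gamma]$. Their strings begin with $\gamma$. If such a string contains $\alpha$, it contains a whole coset of $q^{\mathbb Z}$, and the weight spaces at $\theta$ and $\theta'$ are both zero. Otherwise Lemma 1.1.2(ii) applies to $\theta'$. So $c_i$ is bijective on each term, and
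$$c_i:P[\gamma]_{\theta'}\xrightarrow{\ \sim\ }P[\gamma]_\theta .$$

Likewise, $Q[\gamma]$ is the abutment of a spectral sequence with terms $M_t(-t)[\gamma]$. Their strings end with $\alpha$, and they contain $\gamma$ only if they contain a whole coset. The same argument gives
$$c_i:Q[\gamma]_{\theta}\xrightarrow{\ \sim\ }Q[\gamma]_{\theta'} .$$
Both $P[\gamma]_\theta$ and $Q[\gamma]_\theta$ therefore vanish. ∎

### 3.2. Lowering the level

We now prove Theorem 1.3.1, reading A) and B) on $r$. By (F3), the family $\mathfrak a(\Pi)$ satisfies the hypotheses of Lemma 1.1.3. Let $\theta$ and $i$ be as in that lemma.

By (F4), $\theta$ is the reduction of a weight of $\Pi_v^{\mathrm{Iw}_v}$. By (F2) there is a nonzero Galois equivariant map $H^{d-1}_{\mathfrak m,\theta}\to r$. For $\mathcal O$ large enough we may take its image to be a stable lattice. The residual representation $\bar r$ is then a quotient of $H^{d-1}_{\mathfrak m,\theta}$.

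By B), the $\alpha$-eigenline of $\bar r$ is not in the image of $N$. So $\alpha$ is an eigenvalue of $\Phi$ on the inertia coinvariants of $\bar r$, and hence on those of $H^{d-1}_{\mathfrak m,\theta}$. Proposition 3.1.1 gives
$$H^*_{\mathfrak m,s_i\theta}\ne0 .$$

Proposition 2.3.1 now provides $\Pi'$ of level $J$, belonging to $\mathfrak m$, with a weight that reduces to $s_i\theta$. Since $\bar\rho_{\mathfrak m}$ is irreducible, (F1)–(F5) apply to $\Pi'$. Thus $s_i\theta$ is a shuffle of $\mathfrak a(\Pi')$, and Lemma 1.1.3 gives $\underline d(\Pi')<\underline d(\Pi)$.

If $\Pi^I\ne0$, then (F5) gives $\underline m\le\underline d(\Pi)^*<\underline d(\Pi')^*$. It also shows that $\Pi'_v$ has nonzero vectors fixed by $\mathrm{Iw}_v(\underline d(\Pi')^*)$. ∎

*Remark.* The place $w$ enters only through Proposition 2.3.1. If $\Pi^I\neq0$ and the cohomology at level $I^v\mathrm{Iw}_v$ is torsion free at $\mathfrak m$, the same proof lowers the level at $v$ without changing it elsewhere.

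### 3.3. The cases that remain

Our argument needs the weights to separate $\alpha$ from $q\alpha$ and from the other eigenvalues. The statement of [B1] asks for no such separation. For $d=2$ and $\Pi_v$ Steinberg, its hypothesis 4) is automatic, so it includes the case where $q\equiv1\bmod l$ and $\bar\rho_{\mathfrak m}(\Phi)$ is scalar. For modular forms, this is the case that requires Ribet's theorem rather than Mazur's principle.

In [B1], the passage from the cohomology to $\bar\rho_{\mathfrak m}$ occurs at the end of §3.1. The mod $l$ cohomology is said to be $\bar\rho_{\mathfrak m}$-isotypic, and its Jordan type is deduced to be a multiple of $\underline d_{\mathfrak m,v}$. This deduction is valid for a direct sum of copies of $\bar\rho_{\mathfrak m}$. It can fail for an iterated extension, as the following example shows.

Suppose that $q\equiv1\bmod l$. Let $\Lambda=\{(a,b)\in\mathcal O^2:a\equiv b\bmod\lambda\}$, and consider on $L=\Lambda^2$ the operators
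$$N=\begin{pmatrix}0&(\lambda,0)\\(0,\lambda)&0\end{pmatrix},\qquad \Phi=\begin{pmatrix}(1,q)&0\\0&(q,1)\end{pmatrix}.$$
They satisfy $N\Phi=q\Phi N$, and both specializations to $\mathcal O$ are of Steinberg type. As a representation of $GL_2(\Lambda)$, the module $L/\lambda L$ is an extension of the irreducible representation $k^2$ by itself. The operator $N$ has type $(2,2)$ on $L/\lambda L$, exactly as in characteristic zero. Yet it is zero on $k^2$.

This is not a counterexample to the theorem of [B1], which we expect to be true. It shows that the step requires semisimplicity of the mod $l$ cohomology, or some substitute for it. We found no proof of this in [B1] and could not supply one. Proposition 3.1.1 avoids the difficulty because the vanishing of an eigenspace of coinvariants passes to quotients.
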